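\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}_\sigma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A fractional perimeter-Dirichlet functional]{A short proof of regularity for\\ a fractional perimeter-Dirichlet functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the regularity theorems of Caffarelli, Savin and Valdinoci for minimizers of
$$\int_\Om|\nabla u|^2\,dx+\Per\big(\{u>0\},\Om\big),\qquad \sigma\in(0,1).$$
The main step is to show that minimizers are locally Lipschitz, which was left open in their work. The two terms of the energy then decouple at small scales, and the regularity of the free boundary reduces to that of nonlocal minimal surfaces.
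\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, $\sigma\in(0,1)$ and a bounded domain $\Om\subset\R^n$. We study the functional
$$J(u,E):=\int_\Om|\nabla u|^2\,dx+\Per(E,\Om),$$
where $u\ge0$ in $E\cap\Om$ and $u\le0$ in $\Om\setminus E$. The trace of $u$ and the set $E\setminus\Om$ are prescribed. The second term is the fractional perimeter of \cite{crs},
$$\Per(E,\Om):=L(E\cap\Om,E^c)+L(E\setminus\Om,\Om\setminus E),\qquad L(A,B):=\int_A\int_B\frac{dx\,dy}{|x-y|^{n+\sigma}}.$$

Caffarelli, Savin and Valdinoci \cite{csv} introduced this problem as a nonlocal counterpart of the area-Dirichlet problem of \cite{acks}. Variants were later considered in \cite{dsv,dkv}. Our purpose is to give simpler proofs of the two main results of \cite{csv}. The first one is the following.

\begin{theorem}\label{H}
Let $(u,E)$ be a minimizer in $B_1$ with $0\in\p E$, and let $\alpha:=1-\frac\sigma2$. Then $u\in C^\alpha_{\rm loc}(B_1)$, and
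$$\|u\|_{C^\alpha(B_{r_0})}\le C,\qquad \min\big\{|B_r\cap E|,\,|B_r\setminus E|\big\}\ge cr^n\quad\text{for }r\le r_0.$$
Here $C,c>0$ depend only on $n$ and $\sigma$, while $r_0>0$ depends in addition on $\|u\|_{L^2(B_1)}$.
\end{theorem}

The second one involves the free boundary condition
\begin{equation}\label{EL}
\kappa_E(x):=\lim_{\delta\to0}\int_{|y-x|>\delta}\frac{\chi_{E^c}(y)-\chi_E(y)}{|x-y|^{n+\sigma}}\,dy=|\nabla u^+(x)|^2-|\nabla u^-(x)|^2.
\end{equation}
We say that \eqref{EL} holds in the viscosity sense if $\ge$ holds wherever $\p E$ is touched by a ball contained in $E$, and $\le$ holds wherever it is touched by a ball contained in $E^c$. At such points the limit exists in $[-\infty,\infty]$, by comparison with the ball and monotone convergence.

\begin{theorem}\label{FB}
Let $(u,E)$ be a minimizer in $B_1$. There is a relatively closed set $\Sigma\subset\p E\cap B_1$, of Hausdorff dimension at most $n-3$ and empty if $n=2$, such that $(\p E\cap B_1)\setminus\Sigma$ is a $C^{1,\gamma}$ hypersurface for every $\gamma\in(0,\sigma)$. On this hypersurface \eqref{EL} holds in the viscosity sense.
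\end{theorem}

Minimality is preserved by the scaling
\begin{equation}\label{scal}
u_r(x):=r^{-\alpha}u(rx),\qquad E_r:=r^{-1}E,
\end{equation}
so Theorem \ref{H} does not prevent $u$ from surviving in a blow-up. For the same reason it gives the almost minimality of $E$ only with the critical error $r^{n-\sigma}$, to which the theory of \cite{cg,dsvv} does not apply. In \cite{csv} the theory of nonlocal minimal surfaces is therefore rebuilt for the pair $(u,E)$. This requires an extension problem, a Weiss-type monotonicity formula, a classification of planar cones, a dimension reduction, and three delicate estimates for harmonic replacements. We avoid all of these by proving the next result.

\begin{theorem}\label{Lip}
If $(u,E)$ is a minimizer in $B_1$, then $u$ is locally Lipschitz in $B_1$.
\end{theorem}

The Lipschitz continuity was left open in \cite{csv}, and we are not aware of a later proof. Theorem \ref{Lip} also shows that $u\equiv0$ for every minimizing cone, which answers the question raised in Section 5 there.

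The idea is to look at a point where $u^+$ is steepest. There the Alt-Caffarelli-Friedman integral of $u^+$ can be bounded both from above and from below in terms of the fraction of each sphere that lies in $E$. If the slope is large, the two bounds force $\kappa_E$ to be very negative. But then $u^-$ is small, and minimality makes $\kappa_E$ almost nonnegative.

The order of the argument, first Lipschitz continuity and then the theory of the perimeter alone, is that of \cite{acks}. The proof of Theorem \ref{H} uses only standard facts. For Theorem \ref{Lip} we quote the inequality of Friedland and Hayman \cite{fh} and its consequence in \cite{acf}. For Theorem \ref{FB} we also quote two results about sets, in which no function $u$ appears: the flatness theorem of \cite{crs}, in the version for bounded curvature \cite{moy}, and the bound of \cite{crs,sv} for the singular set of nonlocal minimal surfaces. The proofs of these two results are adapted in \cite{csv}, whereas we need only their statements. No result of \cite{csv} is used.

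Section 2 contains two comparison estimates, from which Theorem \ref{H} is deduced in Section 3. In Section 4 we give lower and upper bounds for the fractional curvature. Theorems \ref{Lip} and \ref{FB} are proved in Sections 5 and 6. The upper bound for the curvature, which is the main new ingredient, is proved in Section 7.

\section{Estimates for the Dirichlet integral}

A pair $(u,E)$ with $u\in H^1(\Om)$ is \emph{admissible} if $u\ge0$ a.e.\ in $E\cap\Om$ and $u\le0$ a.e.\ in $\Om\setminus E$. It is a \emph{minimizer} if $J(u,E)$ is finite and $J(u,E)\le J(v,F)$ for all admissible $(v,F)$ with $v-u\in H^1_0(\Om)$ and $F=E$ outside $\Om$. In this case $(-u,E^c)$ is a minimizer too, and both pairs are minimizers in subdomains. The difference $\Per(F,\Om)-\Per(E,\Om)$ is the same for all $\Om\supset E\Delta F$, and we often omit $\Om$ from it.

Inclusions between sets are understood up to null sets, and $\p E$ is the set of points all of whose neighborhoods meet both $E$ and $E^c$ in positive measure. A ball that misses $\p E$ lies in $E$ or in $E^c$. A minimizer is harmonic in such a ball, because its harmonic replacement has the same sign. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n$ and $\sigma$.

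The first lemma gives the cost of cutting off one or both phases.

\begin{lemma}\label{cut}
Let $(u,E)$ be a minimizer in $\Om$, and let $0\le\zeta\le1$ be a Lipschitz function vanishing outside $\Om$. Then
\begin{equation}\label{cacc}
\int|\nabla(\zeta w)|^2=\int w^2|\nabla\zeta|^2\qquad\text{for }w=u^+,\ u^-,\ u.
\end{equation}
If $F$ is a set such that $\zeta=1$ on $E\Delta F$, then
\begin{equation}\label{cmp}
\Per(E,\Om)\le\Per(F,\Om)+\int w^2|\nabla\zeta|^2
\end{equation}
with $w=u$. One may take $w=u^+$ if $F\subset E$, and $w=u^-$ if $F\supset E$.
\end{lemma}

\begin{proof}
Let $\eta=\zeta$ or $\eta=\zeta^2$. The pairs $(u+t\eta w,E)$ are admissible for $|t|<1$, hence $\int\nabla w\cdot\nabla(\eta w)=0$. The choice $\eta=\zeta^2$ gives \eqref{cacc}. The choice $\eta=\zeta$ then gives
$$\int_\Om|\nabla((1-\zeta)w)|^2-|\nabla w|^2=\int w^2|\nabla\zeta|^2.$$
To obtain \eqref{cmp} we use $F$ as a competitor, together with $(1-\zeta)u$, $(1-\zeta)u^+-u^-$ or $u^+-(1-\zeta)u^-$ respectively.
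\end{proof}

Next we compare $u$ with a harmonic function $h$. The set $\{h>0\}$ may have a large perimeter, so we choose a better level by the coarea formula of \cite{vis}.

\begin{lemma}\label{harm}
Let $(u,E)$ be a minimizer in $B_1$ and set $D:=\int_{B_1}|\nabla u|^2$. Let $h$ be harmonic in $B_{1/2}$ and equal to $u$ outside $B_{1/2}$. Then
$$\int_{B_{1/2}}|\nabla(u-h)|^2\le C(1+\sqrt D).$$
\end{lemma}

\begin{proof}
Write $B:=B_{1/2}$. Let $\zeta\ge0$ be a cutoff function in $B_1$ with $\zeta=1$ on $B$. For $|t|<1$ define
$$v:=(h-\zeta)^+-(h+\zeta)^-,\qquad F_t:=(\{h>t\}\cap B)\cup(E\setminus B).$$
Each pair $(v,F_t)$ is admissible. Since $|\nabla v|\le|\nabla h|+|\nabla\zeta|$ and $\int_{B_1}|\nabla h|^2\le D$, we have
$$\int_{B_1}|\nabla v|^2\le\int_{B_1}|\nabla h|^2+C(1+\sqrt D).$$
Moreover $\Per(F_t,B)\le L(B,B^c)+L(F_t\cap B,B\setminus F_t)$, and
$$\int_{-1}^1L(F_t\cap B,B\setminus F_t)\,dt\le\int_B\int_B\frac{|h(x)-h(y)|}{|x-y|^{n+\sigma}}\,dx\,dy\le C\int_B|\nabla h|\le C\sqrt D.$$
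Thus $\Per(F_t,B)\le C(1+\sqrt D)$ for some $t$. By minimality
$$\int_B|\nabla(u-h)|^2=\int_{B_1}|\nabla u|^2-|\nabla h|^2\le C(1+\sqrt D).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{H}}

We begin with the density estimate for bounded minimizers. The iteration is the one of \cite{crs,csv}, with \eqref{cmp} in place of the estimates for harmonic replacements.

\begin{lemma}\label{dens}
Let $(u,E)$ be a minimizer in $B_1$ with $0\in\p E$ and $|u|\le M$. Then $|E\cap B_1|\ge c(n,\sigma,M)>0$.
\end{lemma}

\begin{proof}
Here the constants depend also on $M$. Set $V(r):=|E\cap B_r|$. Take $\frac12\le a<b\le1$ and $\rho\in(a,\frac{a+b}2)$, and let $A:=E\cap B_\rho$. We apply \eqref{cmp} with $F=E\setminus A$, $w=u^+$ and a cutoff between $B_\rho$ and $B_b$. This gives
$$L(A,E^c)-L(A,E\setminus A)\le C(b-a)^{-2}V(b).$$
Also $L(A,A^c)\ge c|A|^{1-\sigma/n}$, since $A^c$ fills at least half of any ball of volume $2|A|$. Therefore
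\begin{align*}
cV(a)^{1-\sigma/n}\le L(A,A^c)&\le 2L(A,B_\rho^c)+C(b-a)^{-2}V(b)\\
&\le C\int_{E\cap B_\rho}(\rho-|x|)^{-\sigma}dx+C(b-a)^{-2}V(b).
\end{align*}
The average in $\rho$ of the last integral is at most $C(b-a)^{-\sigma}V(b)$. Hence the numbers $v_k:=V(\frac12+2^{-k})$ satisfy
$$v_{k+1}\le(C4^kv_k)^{\frac n{n-\sigma}}.$$
If $v_1$ is small enough, then $v_k\to0$. So $V(\frac12)=0$, contrary to $0\in\p E$.
\end{proof}

\noindent{\it Proof of Theorem \ref{H}.}
For $x\in B_{1/2}$ and $r\le\frac14$ let $D(r):=r^{\sigma-n}\int_{B_r(x)}|\nabla u|^2$. We apply Lemma \ref{harm} after the scaling \eqref{scal}. Since $|\nabla h|^2$ is subharmonic, for $\theta\le\frac12$ we find
$$D(\theta r)\le C\theta^\sigma D(r)+C\theta^{\sigma-n}\big(1+\sqrt{D(r)}\big).$$
For a fixed small $\theta$ this gives $D(\theta r)\le\frac12D(r)+C$. By \eqref{cacc} we have $D(\frac14)\le C\|u\|_{L^2(B_1)}^2$. Iterating, we obtain $D(r)\le C$ for all $r$ below a threshold that depends on $n$, $\sigma$ and $\|u\|_{L^2(B_1)}$. As $n-\sigma=n-2+2\alpha$, Morrey's lemma provides $r_0\le\frac18$, with the same dependence, such that
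\begin{equation}\label{mor}
\int_{B_r(x)}|\nabla u|^2\le Cr^{n-\sigma},\qquad\operatorname*{osc}_{B_r(x)}u\le Cr^\alpha\qquad\text{for }x\in B_{1/4},\ r\le r_0.
\end{equation}
This argument applies in any ball contained in $B_1$, so $u\in C^\alpha_{\rm loc}(B_1)$.

By continuity and admissibility, $u=0$ on $\p E$. Thus \eqref{mor} gives $\|u\|_{C^\alpha(B_{r_0})}\le C$. It also shows that $|u|\le Cr^\alpha$ in $B_r(x)$ when $x\in\p E$. Lemma \ref{dens}, rescaled and applied to $(u,E)$ and $(-u,E^c)$, yields
\begin{equation}\label{den}
|B_r(x)\cap E|\ge cr^n,\quad|B_r(x)\setminus E|\ge cr^n\qquad\text{for }x\in\p E\cap B_{1/4},\ r\le r_0.
\end{equation}
This completes the proof.\qed

\medskip

By scaling and covering, \eqref{mor} and \eqref{den} hold at small scales on any compact subset of $B_1$. Note also that $u^\pm$ are subharmonic, because $u$ is continuous and is harmonic where it does not vanish.

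\section{Estimates for the fractional curvature}

We first enlarge $E$ by inflating a tangent ball. The computation of the change in perimeter is the calibration argument of Cabr\'e \cite{cab}.

\begin{lemma}\label{fol}
Let $(u,E)$ be a minimizer in a neighborhood of $0\in\p E$, and assume that $B_{2r}(-2re_n)\subset E$. Set
$$T_\eps:=B_{r+\eps}(-re_n),\qquad A_\eps:=T_\eps\setminus E.$$
Then $A_\eps\subset B_{3\sqrt{r\eps}}$ for $\eps\le r$. Moreover
\begin{equation}\label{dbl}
|A_{2\eps}|\le2^{n+1}|A_\eps|\qquad\text{along a sequence }\eps\to0,
\end{equation}
and
\begin{equation}\label{var}
\limsup_{\eps\to0}\frac{\Per(E\cup A_\eps)-\Per(E)}{|A_\eps|}\le\kappa_E(0).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $A_\eps\subset T_\eps\setminus B_{2r}(-2re_n)$. Since $B_\eps\subset T_\eps$, we have $|A_\eps|\ge c\eps^n$ for small $\eps$ by \eqref{den}. If \eqref{dbl} failed, iteration would give $|A_\eps|=O(\eps^{n+1})$, which is impossible.

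Write $A=A_\eps$. For $x\in A$ let $E_x:=E\cup B_{|x+re_n|}(-re_n)$. Then
\begin{align*}
\Per(E\cup A)-\Per(E)&=L(A,E^c\setminus A)-L(A,E)\\
&=\lim_{\eta\to0}\int_A\int_{|y-x|>\eta}\frac{\chi_{E_x^c}(y)-\chi_{E_x}(y)}{|x-y|^{n+\sigma}}\,dy\,dx.
\end{align*}
Indeed, the numerator equals $-1$ for $y\in E$ and $1$ for $y\in E^c\setminus A$, and it is antisymmetric in $(x,y)\in A\times A$.

Fix $\delta>0$. The set $E_x$ contains a ball of radius $r$ with $x$ on its boundary. So the region $\eta<|y-x|<\delta$ contributes at most $C\delta^{1-\sigma}/r$ to the inner integral. As $\eps\to0$, the contribution of $|y-x|>\delta$ converges, uniformly in $x\in A$, to
$$\int_{|y|>\delta}(\chi_{E^c}-\chi_E)\,|y|^{-n-\sigma}\,dy.$$
We obtain \eqref{var} by letting $\eps\to0$ and then $\delta\to0$.
\end{proof}

As a consequence, the curvature is bounded from below in terms of the slope of $u^-$.

\begin{lemma}\label{low}
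Let $(u,E)$ be a minimizer near $x_0\in\p E$, and let $B\subset E$ be a ball with $x_0\in\p B$. If $u^-\le a\dist(\cdot,B)$ near $x_0$, then $\kappa_E(x_0)\ge-2^{n+3}a^2$.
\end{lemma}

\begin{proof}
We may shrink $B$ and assume that $x_0=0$ and $B=B_{2r}(-2re_n)$. Let $\zeta$ be a cutoff between $T_\eps$ and $T_{2\eps}$ with $|\nabla\zeta|\le1/\eps$. In $T_{2\eps}$ we have $u^-\le2a\eps\chi_{A_{2\eps}}$. Hence \eqref{cmp} gives
$$\Per(E\cup A_\eps)-\Per(E)\ge-4a^2|A_{2\eps}|,$$
and we conclude by \eqref{dbl} and \eqref{var}.
\end{proof}

The upper bound does not involve minimality. It says that the positivity set of a small, almost subharmonic function has very negative curvature at a point of maximal slope.

\begin{lemma}\label{key}
There are $\eps_1,c>0$, depending only on $n$ and $\sigma$, with the following property. Let $v$ be a Lipschitz function in $\R^n$ such that
$$0\le v\le\eps\le\eps_1,\qquad|\nabla v|\le1,\qquad\Delta v\ge-1\ \text{ in the sense of distributions}.$$
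Assume that, for some $K$,
\begin{equation}\label{tan}
(x_n-K|x|^2)^+\le v(x)\le(x_n+K|x|^2)^+\qquad\text{near }0.
\end{equation}
Then $\kappa_{\{v>0\}}(0)\le-c\,\eps^{-\sigma}$.
\end{lemma}

We stress that $\eps_1$ and $c$ do not depend on $K$ or on the neighborhood in \eqref{tan}. The proof is given in Section 7.

\section{Proof of Theorem \ref{Lip}}

It suffices to work near a point of $\p E$, which we take as the origin. After the scaling \eqref{scal} we may assume that $(u,E)$ is a minimizer in $B_8$, that $|u|\le M=M(n,\sigma)$ in $B_4$, and that \eqref{mor} and \eqref{den} hold for $x\in\p E\cap B_3$ and $r\le1$.

As in \cite{acks,csv}, the two phases cannot both be steep:
\begin{equation}\label{prod}
\sup_{B_r(x_0)}u^+\cdot\sup_{B_r(x_0)}u^-\le Cr^2\qquad\text{for }x_0\in\p E\cap B_3,\ r\le\tfrac12.
\end{equation}
To see this, let $I_\pm(r):=\int_{B_r(x_0)}|\nabla u^\pm|^2|x-x_0|^{2-n}dx$. The functions $u^\pm$ are continuous, nonnegative and subharmonic, they vanish at $x_0$, and $u^+u^-=0$. Under these conditions $r^{-4}I_+(r)I_-(r)$ is nondecreasing, by the theorem of \cite{acf}. By \eqref{mor} we have $I_\pm(1)\le C$. By \eqref{den}, each of $u^\pm$ vanishes on a fixed fraction of $B_{2r}(x_0)$. So the mean value and Poincar\'e inequalities give $\sup_{B_r(x_0)}(u^\pm)^2\le CI_\pm(2r)$, and \eqref{prod} follows.

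Let $d(x)\ge0$ be the radius of the largest ball centered at $x$ and contained in $E$. This is a $1$-Lipschitz function. We claim that
\begin{equation}\label{claim}
u\le Nd\quad\text{in }B_1
\end{equation}
for a large $N=N(n,\sigma)$. Together with the same bound for $(-u,E^c)$, this gives $|u|\le N\dist(\cdot,\p E)$ in $B_1$. The interior gradient estimate for harmonic functions then shows that $u$ is Lipschitz in $B_{1/2}$.

Suppose that $u(z)>Nd(z)$ for some $z\in B_1$. We localize with a quadratic penalization, as in \cite{il}. Let $q(x):=u(x)-M|x-z|^2$. Since $q\le0$ on $\p B_1(z)$, the function $q-Nd$ has a positive maximum over $\overline{B_1(z)}$ at an interior point $x_1$. Set $\delta:=d(x_1)$. Then
$$u(x_1)\ge q(x_1)>N\delta,$$
so $u(x_1)>0$ and $0<\delta<M/N$. The ball $B:=B_\delta(x_1)\subset E$ touches $\p E$ at some point $x_0$, and $x_0\in B_3$ if $N$ is large. We estimate $\kappa_E(x_0)$ from both sides.

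\medskip
\noindent{\it Lower bound.} By \eqref{prod} with $r=3\delta$, we have $u^-\le C\delta/N$ in $B_{2\delta}(x_1)$. Since $u^-$ vanishes in $B$, comparison with a radial harmonic function in the annulus gives $u^-\le\frac CN\dist(\cdot,B)$ in $B_{2\delta}(x_1)$. By Lemma \ref{low},
\begin{equation}\label{one}
\kappa_E(x_0)\ge-CN^{-2}.
\end{equation}

\noindent{\it Upper bound.} Choose coordinates in which $x_1=0$ and $x_0=-\delta e_n$. Define
$$w:=\frac1N\,(q-q(0))^+\quad\text{in }B_1(z),\qquad w:=0\quad\text{elsewhere}.$$
Since $q(0)>0$, the function $w$ is continuous and $0\le w\le M/N$. In $\{w>0\}$ the function $u$ is positive, hence harmonic, so $\Delta w=-2nM/N\ge-1$ there for large $N$. As $w\ge0$, it follows that $\Delta w\ge-1$ in all of $\R^n$. Finally, the maximality of $x_1$ gives $w\le(d-\delta)^+$.

Now let
$$v(x):=\sup_{y\in\R^n}\big(w(x+y)-|y|\big)$$
be the smallest $1$-Lipschitz function above $w$. Then
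$$w\le v\le(d-\delta)^+,\qquad v\le M/N,\qquad\Delta v\ge-1.$$
The last inequality holds because $v+|x|^2/(2n)$ is a continuous supremum of subharmonic functions. Near $0$ we have
$$\frac1N(q(x)-q(0))\le d(x)-\delta\le|x+\delta e_n|-\delta.$$
The outer functions are smooth and agree at $0$, so both equal $x_n+O(|x|^2)$. Hence \eqref{tan} holds, and Lemma \ref{key} applies with $\eps=M/N$.

If $v(x)>0$, then $d(x)>\delta$, and so $d(x+x_0)>0$. Thus $\{v>0\}+x_0\subset E$, and
\begin{equation}\label{two}
\kappa_E(x_0)\le\kappa_{\{v>0\}}(0)\le-cN^\sigma.
\end{equation}
For large $N$, \eqref{one} and \eqref{two} are incompatible. This proves \eqref{claim} and the theorem.\qed

\section{Proof of Theorem \ref{FB}}

A boundary point of a set is called \emph{regular} if the boundary is a $C^1$ hypersurface near it, and \emph{singular} otherwise. We use the following two known results.

\begin{theorem}[\cite{crs}; {\cite[Theorem 1.10]{moy}}]\label{flat}
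For $\gamma\in(0,\sigma)$ there is $\eps_0=\eps_0(n,\sigma,\gamma)>0$ such that the following holds. Let $0\in\p F$. Assume that $\kappa_F\ge-r^{-\sigma}$ at the points of $\p F\cap B_r$ with an interior tangent ball, and $\kappa_F\le r^{-\sigma}$ at those with an exterior tangent ball. If
$$\{x_n\le-\eps_0r\}\cap B_r\subset F\cap B_r\subset\{x_n\le\eps_0r\},$$
then $\p F$ is a $C^{1,\gamma}$ graph near $0$.
\end{theorem}

\begin{theorem}[\cite{crs,sv}]\label{min}
If $F$ minimizes $\Per$ in every ball, then its singular set is empty for $n=2$. For $n\ge3$ it has zero $\mathcal H^s$ measure for all $s>n-3$.
\end{theorem}

Let $(u,E)$ be a minimizer in $B_1$, and let $\Sigma$ be the singular set of $\p E\cap B_1$. By Theorem \ref{Lip} and Lemma \ref{low}, applied to $(u,E)$ and $(-u,E^c)$, the curvature of $E$ is locally bounded in the viscosity sense. So the curvature hypothesis of Theorem \ref{flat} holds in small balls, and $\p E$ is $C^{1,\gamma}$ outside $\Sigma$ for every $\gamma<\sigma$. It remains to estimate $\Sigma$ and to verify \eqref{EL}.

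\begin{prop}\label{blow}
Let $x_0\in\p E\cap B_1$, $r_k\to0$ and $E_k:=(E-x_0)/r_k$. A subsequence of $E_k$ converges in $L^1_{\rm loc}$ to a set $F$ that minimizes $\Per$ in every ball. Along this subsequence, any limit of singular points of $\p E_k$ is a singular point of $\p F$.
\end{prop}

\begin{proof}
We argue as in \cite{crs}. By Theorem \ref{Lip}, the rescalings $r_k^{-\alpha}u(x_0+r_kx)$ tend to $0$ locally uniformly. So for fixed $R$, \eqref{cmp} gives
$$\Per(E_k,B_R)\le\Per(G_k,B_R)+o(1)\qquad\text{whenever }G_k=E_k\text{ outside }B_R.$$
The choice $G_k=E_k\setminus B_R$ bounds the perimeters, which yields a convergent subsequence. Given $G$ equal to $F$ outside $B_R$, take $G_k:=(G\cap B_R)\cup(E_k\setminus B_R)$. Then
$$\Per(G_k,B_R)\le\Per(G,B_R)+L\big(B_R,(E_k\Delta F)\setminus B_R\big).$$
The last term tends to $0$ because $L(B_R,B_R^c)<\infty$. By Fatou's lemma, $F$ is minimizing.

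By \eqref{den}, limits of points of $\p E_k$ belong to $\p F$. Hence a closed ball in the interior of $F$, or of $F^c$, eventually lies in $E_k$, or in $E_k^c$ respectively. Suppose that $y_k\in\p E_k$ converge to a regular point of $\p F$. For a small fixed $r$ and large $k$, the set $E_k$ then satisfies the flatness hypothesis of Theorem \ref{flat} in $B_r(y_k)$, up to a rotation. Its curvature there is $O(r_k^\sigma)$ in the viscosity sense. Thus $y_k$ is regular.
\end{proof}

\begin{prop}\label{eq}
Equation \eqref{EL} holds in the viscosity sense at regular points of $\p E\cap B_1$.
\end{prop}

\begin{proof}
By symmetry it is enough to consider an interior tangent ball. We use the notation of Lemma \ref{fol}, and here the constants may depend on everything except $\eps$. Near $0$ we have $E=\{x_n<f(x')\}$, with $f\in C^{1,\gamma}$, $f(0)=0$ and $\nabla f(0)=0$. By the Schauder estimates, $u^\pm$ are $C^1$ up to $\p E$ from their respective sides. So $G:=|\nabla u^+|^2-|\nabla u^-|^2$ is continuous on $\p E$ near $0$.

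Near $0$, the sphere $\p T_\eps$ is the graph of $b_\eps(x'):=\sqrt{(r+\eps)^2-|x'|^2}-r$. Thus
$$A_\eps=\{f<x_n<f+\psi\},\qquad\psi:=(b_\eps-f)^+.$$
The function $\psi$ is supported in $\{|x'|\le C\sqrt\eps\}$. Since $b_0\le f$ and $b_{2\eps}\ge b_\eps+\eps$, we have
$$\psi\le C\eps,\qquad|\nabla\psi|\le C\eps^{\gamma/2},\qquad\eps\,\mathcal H^{n-1}(\{\psi>0\})\le|A_{2\eps}|.$$
Set $\ell:=\eps^{1-\gamma/2}$ and
$$X(x):=\psi(x')\Big(1-\frac{|x_n-f(x')|}\ell\Big)^+e_n.$$
Then $|DX|\le C\eps^{\gamma/2}$, and $|\{X\ne0\}|\le2\ell\eps^{-1}|A_{2\eps}|$. Along the sequence in \eqref{dbl} we therefore have
$$\int|DX|^2\le C\eps^{\gamma/2}|A_{2\eps}|=o(|A_\eps|).$$

The map $\Phi:={\rm id}+X$ is bi-Lipschitz and sends $E$ onto $E\cup A_\eps$. So $v:=u\circ\Phi^{-1}$ and $E\cup A_\eps$ form a competitor. Changing variables,
$$\int|\nabla v|^2-|\nabla u|^2=\int\big(|\nabla u|^2\operatorname{div}X-2\nabla u\cdot DX\,\nabla u\big)+O\Big(\int|DX|^2\Big).$$
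In each phase $u$ is harmonic, so the first integrand on the right is the divergence of $|\nabla u|^2X-2(X\cdot\nabla u)\nabla u$. Since $\nabla u^\pm$ are normal to $\p E$, its integral equals
$$-\int G(x',f(x'))\,\psi(x')\,dx'=-(G(0)+o(1))|A_\eps|.$$
By minimality, $\Per(E\cup A_\eps)-\Per(E)\ge(G(0)+o(1))|A_\eps|$ along the sequence. Now \eqref{var} gives $\kappa_E(0)\ge G(0)$.
\end{proof}

\noindent{\it Completion of the proof of Theorem \ref{FB}.}
If $n=2$, a blow-up at a point of $\Sigma$ would be singular at the origin by Proposition \ref{blow}. So $\Sigma=\emptyset$ by Theorem \ref{min}.

Let $n\ge3$, and suppose that $\mathcal H^s(\Sigma)>0$ for some $s>n-3$. By the density property of the Hausdorff content $\mathcal H^s_\infty$ (see \cite[Chapter 11]{giu}), there are $x_0\in\Sigma$, $r_k\to0$ and $c_0>0$ such that the sets $\Sigma_k:=(\Sigma-x_0)/r_k$ satisfy
$$\mathcal H^s_\infty(\Sigma_k\cap B_1)\ge c_0.$$
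Let $F$ be the limit given by Proposition \ref{blow}. By Theorem \ref{min}, its singular set lies in an open set $U$ with $\mathcal H^s_\infty(U)<c_0$. By Proposition \ref{blow}, $\Sigma_k\cap B_1\subset U$ for large $k$ in the subsequence, a contradiction.\qed

\section{Proof of Lemma \ref{key}}

We use the following form of the inequality of Friedland and Hayman.

\begin{theorem}[\cite{fh}]\label{FH}
Let $f\ge0$ be a Lipschitz function on $\p B_1$ that is positive on a fraction $m$ of the sphere. Then
$$\int_{\p B_1}|\nabla_\tau f|^2\ge\mu(\mu+n-2)\int_{\p B_1}f^2,\qquad\mu:=2(1-m).$$
\end{theorem}

The bound in \cite{fh} is stated with $\mu=2(1-m)$ for $m\ge\frac14$, and with the larger value $\frac32+\frac12\log\frac1{4m}$ for $m<\frac14$. For $n=2$ the theorem follows from Wirtinger's inequality, since $\frac1{2m}\ge2(1-m)$.

Let $v$ be as in Lemma \ref{key}. Write $\langle\cdot\rangle_r$ for the average over $\p B_r$, and set
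$$g(r):=2\langle\chi_{\{v>0\}}\rangle_r-1,\qquad S(r):=\langle v^2\rangle_r,$$
$$I(r):=\int_0^rs\,\langle|\nabla v|^2\rangle_s\,ds,\qquad\phi(r):=\frac{4I(r)}{r^2}.$$
For the model function $x_n^+$ one has $g\equiv0$ and $\phi\equiv1$. In general $|g|\le1$, and $g(r)=O(r)$ as $r\to0$ by \eqref{tan}. In polar coordinates,
\begin{equation}\label{polar}
\kappa_{\{v>0\}}(0)=-\mathcal H^{n-1}(\p B_1)\int_0^\infty g(r)\,r^{-1-\sigma}\,dr.
\end{equation}
We bound $\phi$ from above and from below in terms of $g$.

\medskip
\noindent{\it Step 1: the upper bound.} Since $|\nabla v|^2\le\chi_{\{v>0\}}$ a.e., we have
\begin{equation}\label{up}
\phi(r)-1\le\frac2{r^2}\int_0^rg(s)\,s\,ds.
\end{equation}

\noindent{\it Step 2: $\phi$ drops from $1$ to $\frac12$ before the scale $C\eps$.} By \eqref{tan}, $v(rx)/r\to x_n^+$ uniformly in $B_1$ as $r\to0$. The gradients are bounded, so they converge weakly, and lower semicontinuity gives
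\begin{equation}\label{zero}
\liminf_{r\to0}\phi(r)\ge1.
\end{equation}

We have $v\le|x|$, and hence $\Delta v^2\ge2|\nabla v|^2-2|x|$. We integrate the identity $(rS'+(n-2)S)'=r\langle\Delta v^2\rangle_r$, first for mollifications of $v$, and obtain
\begin{equation}\label{green}
2I\le rS'+(n-2)S+r^3\qquad\text{for a.e.\ }r.
\end{equation}
Since $S\le\eps^2$ and $|S'|\le2\eps$, it follows that
$$\phi(r)\le\frac{4\eps}r+\frac{2n\eps^2}{r^2}+2r.$$
This is less than $\frac12$ at $r=16n\eps$ if $\eps_1$ is small. So there is a first radius $\rho\le16n\eps$ at which $\phi(\rho)=\frac12$. As $I$ is nondecreasing,
\begin{equation}\label{rho}
I(r)\ge\tfrac18\min\{r,\rho\}^2\ \text{ for all }r,\qquad\phi\le\tfrac34\ \text{ on }[0.9\rho,\rho].
\end{equation}

\noindent{\it Step 3: the lower bound.} We follow the computation of \cite{acf}. Theorem \ref{FH} applies on $\p B_r$ with $\mu=1-g(r)\in[0,2]$. Denoting by $v_\nu$ the radial derivative and using \eqref{green}, we find for a.e.\ $r$
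\begin{align*}
rI'=r^2\langle|\nabla v|^2\rangle_r&\ge\langle r^2v_\nu^2+\mu^2v^2\rangle_r+\mu(n-2)S\\
&\ge\mu\big(rS'+(n-2)S\big)\ge\mu(2I-r^3).
\end{align*}
Hence $r(\log\phi)'\ge-2g-2r^3/I$. Since $I'\ge0$, we also have $r(\log\phi)'\ge-2\ge-2g-4$. In view of \eqref{rho}, these two inequalities give
$$r(\log\phi)'\ge-2g-e,\qquad e(r):=\min\{4,\,16r+16r^3\rho^{-2}\}.$$
Integrating and using \eqref{zero},
\begin{equation}\label{down}
-\log\phi(r)\le\int_0^r\big(2g(s)+e(s)\big)\,\frac{ds}s.
\end{equation}

\noindent{\it Step 4: conclusion.} We add \eqref{up} and \eqref{down}, multiply by $r^{-1-\sigma}$ and integrate over $(0,\infty)$. Fubini's theorem applies because $g$ and $e$ are bounded and are $O(r)$ at the origin. We get
$$\int_0^\infty\frac{\phi-1-\log\phi}{r^{1+\sigma}}\,dr\le\Big(\frac2\sigma+\frac2{2+\sigma}\Big)\int_0^\infty\frac{g}{r^{1+\sigma}}\,dr+\frac1\sigma\int_0^\infty\frac{e}{r^{1+\sigma}}\,dr.$$
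The integrand on the left is nonnegative, and by \eqref{rho} the left side is at least $c\rho^{-\sigma}$. The last integral is at most $C+C\rho^{-2\sigma/3}$. Since $\rho\le16n\eps$, for small $\eps_1$ we conclude that
$$\int_0^\infty g(r)\,r^{-1-\sigma}\,dr\ge c\rho^{-\sigma}\ge c'\eps^{-\sigma}.$$
By \eqref{polar}, the lemma is proved.\qed

\end{document}
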